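\documentclass[10pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}
\title[Critical relative entropy for the BGK model]{Large amplitude problem of BGK model:\\ Critical size of the relative entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the BGK model on $\TT^3$ with collision frequency $\rho^aT^b$, $a\ge b\ge0$. Bae, Ko, Lee and Yun proved that a perturbation of any amplitude $M_0$ relaxes to equilibrium if its relative entropy lies below an unspecified threshold. We show that relative entropy $\eps_0M_0^{-\kappa}\log M_0$ is enough, where
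$\kappa=\max\{3a-1,\ (1+9a-8b)/(5+3a+2b)\}$,
with a logarithmic loss if $3a+2b=2$. The perturbation is then bounded by $CM_0e^{-kt}$, and $\eps_0,C,k$ do not depend on the data. All velocity weights of order $q>5$ are allowed, and existence and decay hold for data with vacuum. For this bound the threshold is optimal up to the constant $\eps_0$ when the collision frequency is constant, and when $3a+2b>2$ and $q>6$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{BGK model}
The BGK model \cite{BGK} replaces the Boltzmann collision operator by relaxation toward a local Maxwellian:
\begin{equation}\label{BGK}
\p_tF+v\cdot\nabla_xF=\nu(\M(F)-F),\qquad F(0,x,v)=F_0(x,v),
\end{equation}
where $x\in\TT^3=\R^3/\mathbb Z^3$ and $v\in\R^3$. The Maxwellian and the macroscopic fields are
\[
\M(F)=\frac{\rho}{(2\pi T)^{3/2}}e^{-\frac{|v-U|^2}{2T}},\qquad
(\rho,\rho U,3\rho T)=\int_{\R^3}(1,v,|v-U|^2)F\,dv,
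\]
and the right side of \eqref{BGK} is zero where $\rho=0$. The collision frequency is
\[
\nu=\rho^aT^b,\qquad a\ge b\ge0 .
\]

For $\nu=1$, Perthame \cite{Pe} constructed global weak solutions. Perthame and Pulvirenti \cite{PP} obtained uniqueness and weighted $L^\infty$ bounds that grow in time. Solutions near equilibrium are studied in \cite{Yun,AAC,CKP}. For state-dependent $\nu$ there are also recent global results near vacuum \cite{PY} and in a slab \cite{CS}. For large data and $\nu=1$, Lee \cite{Lee} proved exponential convergence under the a priori assumption that the density stays uniformly bounded.

In the large amplitude problem, the datum is far from equilibrium pointwise but close to it in relative entropy. The use of entropy in $L^\infty$ estimates goes back to Guo \cite{Guo}. Large amplitudes were treated by Duan, Huang, Wang and Yang \cite{DHWY} for the Boltzmann equation, and by Duan, Wang and Yang \cite{DWY} for the ellipsoidal BGK model.

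The work closest to ours is that of Bae, Ko, Lee and Yun \cite{BKLY}. They take a perturbation of amplitude $M_0$, measured with a velocity weight of order $q>10$, and assume
\begin{equation}\label{LB}
\inf_{t\ge0,\ x\in\TT^3}\int_{\R^3}F_0(x-tv,v)\,dv\ge C_0>0 .
\end{equation}
They prove global well-posedness and a bound $C_{M_0}e^{-kt}$ if the relative entropy is at most some $\eps(M_0,C_0)$. The threshold produced by their proof decays faster than any power of $M_0$. Our purpose is to find how large the entropy may be.

\subsection{Main theorem and scheme of proof}
We use the following notation.
\begin{itemize}
\item $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$, $F=\mu+f$ and $\E(F)=\iint F\log(F/\mu)\,dvdx$.
\item $\av v=(1+|v|^2)^{1/2}$ and $\|g\|=\|\av v^qg\|_{L^\infty_{x,v}}$.
\item A solution is a nonnegative mild solution for which $\|F(t)\|$ is locally bounded in $t$.
\item Constants in $\lesssim$ and $\approx$ depend only on $a,b,q$ and on any subscripts.
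\item For $X\subset\R\times\TT^3$, $X(t)$ is the section of $X$ at time $t$.
\end{itemize}
All data are normalized by
\begin{equation}\label{normal}
\iint(1,v,|v|^2)f_0\,dvdx=0 .
\end{equation}
Define
\[
\kappa=\max\Big\{3a-1,\ \frac{1+9a-8b}{5+3a+2b}\Big\},\qquad
\Phi(M)=\begin{cases}M^{-\kappa}\log M,&3a+2b\ne2,\\ M^{-\kappa}(\log M)^{-35},&3a+2b=2.\end{cases}
\]

\begin{theorem}\label{main}
Let $a\ge b\ge0$ and $q>5$. There are $\eps_0,C,k>0$, depending only on $a,b,q$, with the following property. If $M_0\ge2$ and $F_0=\mu+f_0\ge0$ satisfies \eqref{normal} and
\[
\|f_0\|\le M_0,\qquad \E(F_0)\le\eps_0\Phi(M_0),
\]
then \eqref{BGK} has a global solution with
\begin{equation}\label{decay}
\|f(t)\|\le CM_0e^{-kt},\qquad t\ge0 .
\end{equation}
The solution is unique if \eqref{LB} holds for some $C_0>0$.
\end{theorem}

The range $q>5$ is exactly the one in which the norm controls the energy. Our second result concerns the optimality of the threshold.

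\begin{theorem}\label{sharp}
Suppose that either
\[
\text{\rm(1)}\ \ a=b=0,\ q>5,\qquad\text{or}\qquad\text{\rm(2)}\ \ 3a+2b\ge2,\ q>6 .
\]
For each $\Lambda\ge1$ there is $C_\Lambda$ such that, for all large $M_0$, some smooth $F_0>0$ satisfies \eqref{LB}, \eqref{normal},
\[
\|f_0\|\le M_0,\qquad\E(F_0)\le C_\Lambda M_0^{-\kappa}\log M_0,
\]
and has the following property. In case {\rm(1)}, the solution satisfies $\|f(\Lambda)\|\ge cM_0$, where $c>0$ is independent of $\Lambda$ and $M_0$. In case {\rm(2)}, there is no solution on $[0,1]$ with $\sup_{t\le1}\|f(t)\|\le\Lambda M_0$.
\end{theorem}

Thus, up to a constant factor, the threshold for \eqref{decay} is $M_0^{-1/5}\log M_0$ when $\nu=1$. It is $M_0^{-2}\log M_0$ when $\nu=\rho T^b$, $0\le b\le1$, and $q>6$.

\begin{remark}
Theorem \ref{sharp} concerns the uniform estimate \eqref{decay}. It does not decide whether solutions above the threshold converge with other constants. We do not prove optimality for $0<3a+2b<2$, and a logarithmic gap remains for $3a+2b=2$.
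\end{remark}

The exponent has a heuristic explanation. Consider a lump of gas with $F\approx M_0$, thermal speed $\sigma\le1$ and radius $\ell$. Its particles collide before it disperses if $\ell\gtrsim\sigma/\nu$. At that radius its mass is $M_0^{1-3a}\sigma^{3(2-3a-2b)}$, and its entropy is $\log M_0$ times its mass. If $3a+2b>2$, the lightest such lump has $\sigma\approx1$. If $3a+2b<2$, colder lumps are lighter. However, the surrounding gas supplies a pressure of order $\min\{t,1\}$ at time $t$, which imposes $M_0\sigma^5\gtrsim1/\nu$. These two cases give the two expressions in $\kappa$.

In the proof we do not linearize while the amplitude is large. A large value of $F$ that is not inherited from the datum must be emitted by large local Maxwellians on its characteristic. Each of those must in turn be fed by earlier ones along a definite fraction of its velocities. The entropy bound permits this only if the earlier Maxwellians are much hotter. For fast characteristics, iterating this observation gives a contradiction. For the others, we bound the measure of all characteristics that ever carry a large value. There are too few of them to feed the given characteristic for long enough.

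Section \ref{sec:basic} contains basic estimates and the local theory, and Section \ref{sec:macro} gives lower bounds for the macroscopic fields. The amplitude is controlled in Section \ref{sec:high}. Theorems \ref{main} and \ref{sharp} are proved in Sections \ref{sec:decay} and \ref{sec:sharp}. Appendix \ref{app} constructs an Euler flow needed for Theorem \ref{sharp}.

\section{Basic estimates and local existence}\label{sec:basic}
We write $\M=\M(F)$ and
\[
\sigma=\sqrt T,\quad P=\rho T,\quad D=\rho\sigma^{-3},\quad V=\av U+\sigma,\quad N=DV^q,\quad \xi=\frac{v-U}{\sigma}.
\]
In the variables $(D,P)$,
\begin{equation}\label{DP}
\rho=D^{2/5}P^{3/5},\quad\sigma=(P/D)^{1/5},\quad\nu=D^\alpha P^\beta,\qquad \alpha=\tfrac{2(a-b)}5,\quad\beta=\tfrac{3a+2b}5 .
\end{equation}
The second expression in $\kappa$ equals $\frac15+\frac{21\alpha}{5(1+\beta)}$, and it is the larger one exactly when $\beta<2/5$. In particular
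\begin{equation}\label{kappa}
\kappa\ge\tfrac15+\tfrac{3\alpha}{1+\beta},\qquad \kappa\ge\tfrac15+(a-1)_+ .
\end{equation}
The mild form of \eqref{BGK} is, for $s\le t$,
\begin{equation}\label{mild}
F(t,x,v)=e^{-\int_s^t\nu}F(s,x-(t-s)v,v)+\int_s^te^{-\int_{t'}^t\nu}(\nu\M)(t',x-(t-t')v,v)\,dt',
\end{equation}
where $\nu$ is integrated along the characteristic. It expresses $F(t,x,v)$ as a convex combination of one value of $F(s)$ and of values of $\M$.

The first lemma is an averaged form of the inequalities of Perthame and Pulvirenti \cite{PP}.

\begin{lemma}\label{PPlem}
At every point with $\rho>0$,
\begin{gather}
D\lesssim\sigma^{-3}\int_{|\xi|\le3}F\,dv,\qquad 2P\le\int_{|v|\ge\sigma}|v|^2F\,dv,\label{PP1}\\
N\lesssim\sigma^{-3}\int\av\xi^{2-q}\av v^qF\,dv,\qquad \av v^q\M\lesssim N\av\xi^qe^{-|\xi|^2/2}.\label{PP2}
\end{gather}
Consequently $D,\rho,P\le N\lesssim\|F\|$, $\nu\lesssim\|F\|^a$ and $\|\M\|\lesssim\|F\|$.
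\end{lemma}
\begin{proof}
By Chebyshev's inequality, $\{|\xi|\le3\}$ carries mass at least $2\rho/3$. Also $\int|v|^2F\ge3P$, while $\int_{|v|<\sigma}|v|^2F\le P$. This proves \eqref{PP1}.

If $\sigma\le\av U/6$, then $\av v\gtrsim V$ on $\{|\xi|\le3\}$. Otherwise $V\le7\sigma$, and $\av\xi^{2-q}\av v^q\gtrsim\sigma^{q-2}|v|^2$ on $\{|v|\ge\sigma\}$. In both cases \eqref{PP1} gives the bound for $N$. The bound for $\M$ follows from $\av v\le V(1+|\xi|)$. The consequences hold because $q>5$ and $V\ge1$.
\end{proof}

Let $H(t,x)=\int(F\log(F/\mu)-F+\mu)\,dv$, so that $\int H\,dx=\E(F(t))$ when the total mass is one. Since $\M$ minimizes the entropy at given moments,
\begin{equation}\label{H0}
H\ge\rho\log\rho-\rho+1+\tfrac12\rho|U|^2+\tfrac32\rho(T-1-\log T).
\end{equation}
Fix $h_0>0$ such that $H<h_0$ implies $\rho,T\in[\frac12,2]$ and $|U|\le1$. The right side of \eqref{H0} controls $\rho+P+\rho|U|^2$ up to an additive constant, and it is at least $\rho\log D-\frac52\rho$. Hence
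\begin{equation}\label{H1}
1+P+\rho|U|^2+\rho\log(2+D)\lesssim H\qquad\text{on }\{H\ge h_0\}.
\end{equation}

\begin{lemma}\label{avg}
Let $\fint dv$ be the average over a ball of radius $r$, or against a Gaussian of covariance $r^2\mathrm{Id}$, with any center. For $g\ge0$ and $\tau\ne0$,
\begin{equation}\label{avg1}
\fint g(x-\tau v)\,dv\lesssim\big(1+(r|\tau|)^{-3}\big)\int_{\TT^3}g .
\end{equation}
If $I$ is an interval and $|X(s)|\le e$ for all $s\in I$, then for all $(t,x)$,
\begin{equation}\label{avg2}
\fint\int_I\one_X(s,x-(t-s)v)\,dsdv\lesssim e^{1/3}/r+|I|e .
\end{equation}
\end{lemma}
\begin{proof}
The law of $x-\tau v$ on $\TT^3$ has density $\lesssim1+(r|\tau|)^{-3}$, which is \eqref{avg1}. For \eqref{avg2}, integrate $e+\min\{1,e(r|\tau|)^{-3}\}$ in $\tau=t-s$.
\end{proof}

Call $F_0$ \emph{regular} if it is Borel and $ce^{-|v|^2}\le F_0\le C\av v^{-q}$ everywhere, for some $c,C>0$. For regular data and their solutions, we take $\|\cdot\|$ to be a supremum over all points.

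\begin{lemma}\label{local}
Under \eqref{LB} there is at most one solution. A regular datum has a solution on a maximal interval $[0,t_{\max})$ that satisfies \eqref{mild} everywhere and is regular at each time. It conserves mass, momentum and energy, and $\E(F(t))$ is nonincreasing. The function $\sup_{s\le t}\|F(s)\|$ is continuous, and it is unbounded if $t_{\max}<\infty$.
\end{lemma}
\begin{proof}
On the convex set $\{G\ge0:\|G\|\le K,\ \rho_G\ge c\}$, Lemma \ref{PPlem} confines $(\rho,U,T)$ to a compact subset of $(0,\infty)\times\R^3\times(0,\infty)$. So $\nu$ and $\M$ are Lipschitz on this set with respect to $\|\cdot\|$. Take $K=2\|F_0\|$ and $c=C_0/2$. The right side of \eqref{mild} is then a contraction on Borel functions in this set, for a time depending only on $K$ and $C_0$.

Any solution bounded by $K$ satisfies
\[
F(t,x,v)\ge e^{-CK^at}F_0(x-tv,v),\qquad\|F(t)\|\le\|F(s)\|+CK^{a+1}(t-s).
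\]
These inequalities give continuation, continuity and, with Gr\"onwall's lemma, uniqueness. For regular data they also give $|\log F|\le C\av v^2$ on compact time intervals. The conservation laws and the $H$-theorem follow by integrating along characteristics.
\end{proof}

\section{Control of the macroscopic fields}\label{sec:macro}
In this section and the next, $F$ is a regular solution that satisfies \eqref{normal} and the a priori assumption
\begin{equation}\label{A}
\sup_{0\le t\le t_*}\|F(t)\|\le K,\qquad\E(F_0)\le\eps\Phi(K),\qquad t_*\le\log K,
\end{equation}
where $\eps\le1$ is small and $K$ is large. We put
\[
m=\eps\Phi(K)/\log K\le\eps K^{-\kappa},\qquad\text{so that}\qquad\int H(t,x)\,dx\le m\log K .
\]
The next lemma takes the place of \eqref{LB} in all our estimates.

\begin{lemma}\label{lower}
There are $c_1\in(0,1)$ and $C$, depending only on $a,b,q$, such that for small $\eps$ and large $K$,
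\[
\rho,\,P\ge c_1\min\{t,1\}\quad\text{if }t\ge C(m\log K)^{1/3},\qquad\qquad\nu\ge c_1\quad\text{if }t\ge1 .
\]
\end{lemma}
\begin{proof}
Choose $c_0>0$ such that $\min_{|v|\le1}\M\ge c_0$ wherever $H<h_0$. Let
\[
\mathcal O=\{(t,x):\min_{|v|\le1}\M<c_0\}\subset\{H\ge h_0\}.
\]
For dyadic $1\le Y\lesssim K$, let $\mathcal O_Y$ be the part of $\mathcal O$ where $Y\le1+\rho+P<2Y$. There $\nu=\rho^{a-b}P^b\lesssim Y^a$, and $|\mathcal O_Y(t)|\lesssim m\log K/Y$ by \eqref{H1}.

The logarithm can be dropped if $Y\ge K^{1-c_2}$, where $c_2=\frac{q-5}{2q}$. Indeed, $\rho+P\le2DV^5\lesssim K(D/K)^{2c_2}$ then gives $D\gtrsim K^{1/2}$. The definition of $\mathcal O$ forces $T\log K\lesssim1+|U|^2$, so $H\gtrsim Y\log K$ by \eqref{H1}.

Put $\bar t=\min\{t,1\}$. Since $a-\frac13\le\frac\kappa3$, \eqref{avg2} gives
\[
\fint_{|v|\le1}\int_0^{\bar t}(\nu\one_{\mathcal O})(t-\tau,x-\tau v)\,d\tau dv
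\lesssim(m\log K)^{\frac13}\sum_{Y\le K^{1-c_2}}Y^{\frac\kappa3}+m^{\frac13}\sum_{Y\lesssim K}Y^{\frac\kappa3}\lesssim\eps^{\frac13}.
\]
Likewise, the average time that these segments spend in $\{H\ge h_0\}$ is $\lesssim(m\log K)^{1/3}$. So for at least half of the unit ball of velocities, $\int\nu\one_{\mathcal O}\le1$ and $\int\nu\one_{\mathcal O^c}\gtrsim\bar t$ along the segment. For these velocities \eqref{mild} yields
\[
F(t,x,v)\ge c_0e^{-\int\nu\one_{\mathcal O}}\big(1-e^{-\int\nu\one_{\mathcal O^c}}\big)\gtrsim\bar t .
\]
Integrating against $1$ and $|v-U|^2$ bounds $\rho$ and $P$ from below, and hence also $\nu=\rho^{a-b}P^b$.
\end{proof}

For a parameter $\delta\in(0,c_1)$, set
\[
P_*=\delta K^{-\alpha/(1+\beta)},\qquad X_*=\{(t,x):P<P_*\}.
\]
If $K$ is large in terms of $\delta$, then \eqref{kappa} and Lemma \ref{lower} show that $t\le P_*/c_1$ on $X_*$. Since $\nu\lesssim K^\alpha P_*^\beta$ there,
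\begin{equation}\label{thin}
\int_0^{t_*}(\nu\one_{X_*})(t,y+tv)\,dt\lesssim\delta\qquad\text{for every }(y,v).
\end{equation}

\section{Control over the highly nonlinear regime}\label{sec:high}
The parameters are chosen in the order $\delta,\eps,K$, each in terms of the preceding ones.

\subsection{Dyadic decomposition}
For each pair $j=(D_j,P_j)$ of integer powers of $2$, let
\[
X_j=\{(t,x):H\ge h_0,\ P\ge P_*,\ D_j\le D<2D_j,\ P_j\le P<2P_j\}.
\]
We keep only the nonempty sets, and define $\rho_j,\sigma_j,\nu_j$ by \eqref{DP}. We have $\sigma^5=P/D$, $\sigma^{q-5}\le N/P$ and $P_*\ge K^{-1-\alpha}$. Hence there is $C_1=C_1(a,b,q)$ such that
\begin{equation}\label{range}
K^{-C_1}\le\sigma\le K^{C_1}\qquad\text{outside }X_* .
\end{equation}
So there are $O(\log^2K)$ sets $X_j$. By \eqref{H1}, \eqref{kappa} and $\nu\le(\rho+P)^a$,
\begin{equation}\label{vol}
|X_j(t)|\lesssim\frac{m\log K}{\rho_j\log(2+D_j)},\qquad(1+\nu_j)|X_j(t)|\lesssim K^{-1/5}\log K .
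\end{equation}
For the averages of Lemma \ref{avg} it follows that
\begin{equation}\label{depth}
\fint\int_0^{t_*}(\nu\one_{X_j})(s,x-(t-s)v)\,dsdv\lesssim\eta_j\frac{\sigma_j}r+K^{-1/6},
\end{equation}
where
\[
\eta_j:=\frac{\nu_j}{\sigma_j}\Big(\frac{m\log K}{\rho_j\log(2+D_j)}\Big)^{1/3}
=\Big(\frac{m\log K}{\log(2+D_j)}\Big)^{1/3}D_j^{\alpha+\frac1{15}}P_j^{\beta-\frac25}.
\]
The function $\Phi$ is chosen to make these numbers summable.

\begin{lemma}\label{sum}
For $\vartheta\in\{\frac1{12},1\}$ and $d\ge2$,
\[
\sum_{D_j\le d}\eta_j^\vartheta\lesssim_\delta\Big[\Big(\frac{\eps\log K}{\log d}\Big)^{1/3}\Big(\frac dK\Big)^{1/15}\Big]^\vartheta .
\]
\end{lemma}
\begin{proof}
We may assume $d\lesssim K$. The sum over $D_j$ is controlled by its last term. If $\beta\ne2/5$, the sum over $P_*/2\le P_j\lesssim K$ is geometric, and
\[
K^{\alpha+\frac1{15}}\max\big\{K^{\beta-\frac25},P_*^{\beta-\frac25}\big\}\lesssim_\delta K^{\kappa/3}.
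\]
If $\beta=2/5$, the sum over $P_j$ costs a factor $\log K$. This is absorbed by $m^{\vartheta/3}=(\eps K^{-\kappa})^{\vartheta/3}(\log K)^{-12\vartheta}$.
\end{proof}

\subsection{Characteristics that carry a large value}
The entropy bounds the measure of $\{F(t)>\lambda\}$ at each time. We need to control the union of these sets over time. Let
\[
h(y,v)=\sup_{0\le t\le t_*}F(t,y+tv,v).
\]

\begin{lemma}\label{flux}
If $\delta$ is small, then $\eps$ small, and then $K$ large, we have
\[
|\{h>2\lambda\}|\lesssim\frac m\lambda\Big(\frac K\lambda\Big)^{1/11}\qquad\text{for }\lambda\ge K^{1/2}.
\]
\end{lemma}
\begin{proof}
Let $p=12/11$. We work on $\{(t,x):D\ge K^{1/4}\}$, with the measure $\nu\sigma^3dtdx$, and extend functions by zero. This set is covered by $X_*$ and the $X_j$. Define
\[
A\varphi(t,x)=\sigma^{-3}\int_{|\xi|\le3}\int_0^te^{-\int_s^t\nu}\big(\nu\varphi e^{-|\xi|^2/2}\big)(s,x-(t-s)v,v)\,dsdv,
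\]
where the outer $\sigma$ and $\xi$ are evaluated at $(t,x)$.

Along any characteristic, $\nu e^{-\int\nu}$ has integral at most one. Together with \eqref{depth} for balls, this gives the first of the bounds
\[
\|\one_{X_j}A\one_{X_i}\|_{L^\infty\to L^\infty}\lesssim\min\Big\{1,\frac{\eta_i\sigma_i}{\sigma_j}+K^{-\frac16}\Big\},\qquad
\|\one_{X_j}A\one_{X_i}\|_{L^1\to L^1}\lesssim\min\Big\{1,\frac{\eta_j\sigma_j}{\sigma_i}+K^{-\frac16}\Big\}.
\]
For the second, use Fubini's theorem to integrate forward from the point $(s,x-(t-s)v)$, and apply \eqref{depth} with the Gaussian at that point. The ratios of thermal speeds cancel in the product of the two bounds. Interpolation therefore gives
\[
\|\one_{X_j}A\one_{X_i}\|_{L^p\to L^p}\lesssim(\eta_i\eta_j+K^{-1/6})^{1/12}.
\]
In the same way $A$ is bounded on $L^1$ and $L^\infty$. By \eqref{thin}, $A\one_{X_*}$ has norm $\lesssim\delta$ on $L^\infty$, and $\one_{X_*}A$ has norm $\lesssim\delta$ on $L^1$. Summing with Lemma \ref{sum}, we obtain
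\begin{equation}\label{Anorm}
\|A\|_{L^p\to L^p}\lesssim\delta^{1/12}+C_\delta\eps^{1/18}+K^{-1/72}\log^4K .
\end{equation}

Let $g_0=(F_0-K^{1/4})_+$. The entropy bound gives $\iint g_0\lesssim m$. By Jensen's inequality,
\[
\varphi_0:=\sigma^{-3}\int_{|\xi|\le3}e^{-\int_0^t\nu}g_0(x-tv,v)\,dv
\qquad\text{satisfies}\qquad\|\varphi_0\|_{L^p}^p\lesssim\iint g_0^p\lesssim K^{1/11}m .
\]
For $\lambda\ge K^{1/4}$, \eqref{mild} and \eqref{PP1} give $D\le C\big(\lambda+\varphi_0+A(D\one_{D\ge\lambda})\big)$ with some $C\ge1$. Thus $Y(\lambda)=\|D\one_{D\ge\lambda}\|_{L^p}$ obeys
\[
Y(2C\lambda)\le2C\|\varphi_0\|_{L^p}+2C\|A\|_{L^p\to L^p}Y(\lambda).
\]
Conservation of mass gives $Y(K^{1/4})^p\lesssim K^{a+1/11}\log K$. Iterate $\lfloor\log K/(4\log 2C)\rfloor$ times from $\lambda=K^{1/4}$. If \eqref{Anorm} is small enough in terms of $a,b,q$, we obtain
\[
Y(K^{1/2})^p\lesssim K^{1/11}(m+K^{-\kappa-1})\lesssim K^{1/11}m .
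\]

Finally, along a characteristic $\frac d{dt}(F-\lambda)_+\le\nu\M\one_{D\ge\lambda}$. For $K^{1/2}\le\lambda\le K$ it follows that
\[
\lambda|\{h>2\lambda\}|\le\iint g_0+\iint_{D\ge\lambda}\nu\rho\,dtdx\lesssim m+\lambda^{-1/11}Y(K^{1/2})^p .
\]
For $\lambda>K$ the set is empty.
\end{proof}

\subsection{Reduction of the amplitude}

\begin{proposition}\label{half}
There are $\theta,\eps\in(0,1)$ and $t_1,K_0>2$, depending only on $a,b,q$, with the following property. Suppose that \eqref{A} holds with $K\ge K_0$ and $t_*\le t_1$, and that either $\|F_0\|\le\theta K$ or $t_*=t_1$. Then $\|F(t_*)\|\le K/2$.
\end{proposition}
\begin{proof}
Suppose that $\av{v_0}^qF(t_*,x_0,v_0)>K/2$. Put $\bar V=\av{v_0}$ and $\bar D=K\bar V^{-q}$. For $\gamma\in(0,1)$ let
\[
S_\gamma=\{(t,x):P\ge P_*,\ N\ge\gamma K,\ \gamma\bar V\le V\le\bar V/\gamma\}.
\]
On $S_\gamma$ we have $D\approx_\gamma\bar D$, and $S_\gamma$ is covered by the $X_j$ when $K$ is large. Define $L$ by $e^{-c_1(L-1)}=\theta$. Call a time $t$ \emph{admissible} if $t\ge L$ or $\|F_0\|\le\theta K$.

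\medskip\noindent\emph{Step 1: tracing a large value backward.}
For each $\gamma$ there is $\gamma'\in(0,\gamma)$ with the following property. If $\theta,\delta\le\gamma'$, $t$ is admissible, $\av v^qF(t,x,v)\ge\gamma K$ and $\gamma\bar V\le\av v\le\bar V/\gamma$, then
\begin{equation}\label{back1}
\int_0^{\min\{t,L\}}\big(\nu\one_{S_{\gamma'}}\one_{|\xi|\le1/\gamma'}\big)(t-\tau,x-\tau v,v)\,d\tau\ge\gamma' .
\end{equation}
To see this, multiply \eqref{mild} by $\av v^q$, with $s=(t-L)_+$. The first term is at most $\theta K$, by Lemma \ref{lower} or by the bound on $F_0$. The set $X_*$ contributes $O(\delta K)$ by \eqref{thin}. Points where $\av v^q\M<\gamma K/4$ contribute at most $\gamma K/4$. Since $\|\M\|\lesssim K$, the integral of $\nu$ over the remaining points is $\gtrsim\gamma$. At those points \eqref{PP2} gives $N\gtrsim\gamma K$ and $|\xi|\lesssim_\gamma1$. Moreover $V\approx_\gamma\av v$, because $\av v\le V(1+|\xi|)$ and $D\av v^q\gtrsim\gamma K\gtrsim\gamma DV^q$. This proves \eqref{back1}.

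Next, every $z\in S_\gamma$ has a set of velocities $\Omega_z\subset\{|\xi|\le C_\gamma\}$ such that
\begin{equation}\label{Omega}
|\Omega_z|\gtrsim_\gamma\sigma^3,\qquad\text{and}\qquad\av v^qF(z,v)\gtrsim_\gamma K,\quad\av v\approx_\gamma\bar V\quad\text{on }\Omega_z .
\end{equation}
Indeed, the region $|\xi|>R$ contributes $O(KR^{5-q})$ to the first bound in \eqref{PP2}. Taking $R=C_\gamma$ gives a set with all these properties except the lower bound on $\av v$. For $c\le\frac12$, the set $\{\av v\le cV\}$ meets $\{|\xi|\le R\}$ only if $V\le2(R+1)\sigma$. Its measure is then $\lesssim_\gamma c^3\sigma^3$, so we may remove it when $c$ is small.

Apply \eqref{back1} to each $v\in\Omega_z$. We obtain $\gamma''\in(0,\gamma)$ such that, if $\theta,\delta\le\gamma''$ and $z=(t,x)\in S_\gamma$ has admissible time, then
\begin{equation}\label{back2}
\fint_{|v-U(z)|\le C_\gamma\sigma(z)}\int_0^{\min\{t,L\}}(\nu\one_{S_{\gamma''}})(t-\tau,x-\tau v)\,d\tau dv\gtrsim_\gamma1 .
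\end{equation}

We now fix the constants. Let $n=\lfloor200C_1\rfloor+1$, $\gamma_0=(\frac12)'$ and $\gamma_{l+1}=\gamma_l''$ for $l<n$. Choose $\theta,\delta\le\gamma_n$, with $\delta$ small enough for Lemma \ref{flux}, and put $t_1=(n+2)L$. These numbers depend only on $a,b,q$. All times in $[0,t_*]$ that are at least $t_*-(n+1)L$ are admissible.

\medskip\noindent\emph{Step 2: the case $\bar V\ge K^{1/(4q)}$.}
Here $\bar D\le K^{3/4}$. By Lemma \ref{sum}, the sum of $\eta_j$ over the sets $X_j$ that meet $S_{\gamma_n}$ is $\lesssim K^{-1/60}$. For $z=(t,x)\in S_{\gamma_l}$ with $l<n$ and $t$ admissible, \eqref{back2} and \eqref{depth} give
\[
1\lesssim K^{-1/60}\sup_{z'}\frac{\sigma(z')}{\sigma(z)}+K^{-1/6}\log^2K,
\]
where $z'$ ranges over the points of $S_{\gamma_{l+1}}$ with time in $[t-L,t]$. So some such $z'$ has $\sigma(z')\ge K^{1/100}\sigma(z)$. Start from a point of $S_{\gamma_0}$ provided by \eqref{back1} at $(t_*,x_0,v_0)$. After $n$ steps we contradict \eqref{range}.

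\medskip\noindent\emph{Step 3: the case $\bar V<K^{1/(4q)}$.}
Let $J$ index the sets $X_j$ that meet $S_{\gamma_1}$. For $j\in J$ we have $D_j\approx\bar D\ge K^{3/4}$ and $\sigma_j\lesssim K^{1/20}$. Hence
\begin{equation}\label{eta}
\eta_j\approx\Big(\frac m{\bar D}\Big)^{1/3}\frac{\nu_j}{\sigma_j^2},\qquad\eta:=\sum_{j\in J}\eta_j\lesssim\eps^{1/3}\Big(\frac{\bar D}K\Big)^{1/15}.
\end{equation}
By \eqref{Omega}, the characteristics through $z\in S_{\gamma_1}$ with velocity in $\Omega_z$ belong to $\mathcal B=\{h>c\bar D\}$, for some $c>0$. Lemma \ref{flux} gives
\begin{equation}\label{B}
|\mathcal B|\lesssim\frac m{\bar D}\Big(\frac K{\bar D}\Big)^{1/11}.
\end{equation}

Let $x(t)=x_0-(t_*-t)v_0$ and $Z_{j,R}=\{(t,x)\in X_j\cap S_{\gamma_1}:\operatorname{dist}(x,x(t))\le R\}$. We claim that
\begin{equation}\label{tube}
|Z_{j,R}|\lesssim|\mathcal B|\,R\,\sigma_j^{-4}.
\end{equation}
We use a second moment count of the kind familiar from Kakeya problems \cite{Co}. Write $Z=Z_{j,R}$ and
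\[
\psi(y,v)=\int_0^{t_*}\big(\one_Z\one_{|\xi|\le C_{\gamma_1}}\big)(t,y+tv,v)\,dt .
\]
By \eqref{Omega}, $\iint_{\mathcal B}\psi\gtrsim\sigma_j^3|Z|$. The sections of $Z$ have measure at most $e:=C\min\{R^3,K^{-1/6}\}$, and $e\lesssim RK^{-1/9}\lesssim R/\sigma_j$. Expanding one factor of $\psi^2$ and applying \eqref{avg2} to the other, we get
\[
\iint\psi^2\lesssim\sigma_j^3|Z|\,(e^{1/3}/\sigma_j+e)\lesssim\sigma_j^2R\,|Z| .
\]
The Cauchy--Schwarz inequality now gives \eqref{tube}.

For $i\in J$, let $I_i$ be the set of $t\in[(t_*-L)_+,t_*]$ at which $(t,x(t))\in X_i\cap S_{\gamma_0}$ and $|v_0-U|\le\sigma/\gamma_0$. By \eqref{back1},
\begin{equation}\label{needle}
\sum_{i\in J}\nu_i|I_i|\gtrsim1 .
\end{equation}
For $t\in I_i$, apply \eqref{back2} at $(t,x(t))$. The velocities there satisfy $|v-v_0|\le C\sigma_i$, so the points sampled at time $t-\tau$ lie within $C\sigma_i\tau$ of $x(t-\tau)$. Split the integral according to $j\in J$. The ranges $\tau\le\eta_j/\nu_j$ contribute $O(\eta)$ in total. On the other ranges use \eqref{avg1}, whose term $1$ contributes $O(K^{-1/6}\log^2K)$ by \eqref{vol}. For small $\eps$ and large $K$ we are left with
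\[
1\lesssim\sum_{j\in J}\nu_j\int_{\eta_j/\nu_j}^\infty(\sigma_i\tau)^{-3}\,|Z_{j,C\sigma_i\tau}(t-\tau)|\,d\tau .
\]
Integrate over $t\in I_i$, and use \eqref{tube} and \eqref{eta}:
\[
\nu_i|I_i|\lesssim|\mathcal B|\,\frac{\nu_i}{\sigma_i^2}\sum_{j\in J}\frac{\nu_j^2}{\sigma_j^4\eta_j}\approx\frac{|\mathcal B|\bar D}m\,\eta_i\eta .
\]
With \eqref{eta}, \eqref{B} and \eqref{needle}, this yields
\[
1\lesssim\eps^{2/3}(\bar D/K)^{\frac2{15}-\frac1{11}}\le\eps^{2/3},
\]
which is false for small $\eps$.
\end{proof}

\section{Decay estimate}\label{sec:decay}
We fix the constants of Proposition \ref{half}, with $K_0\ge e^{t_1}$.

\subsection{Asymptotic stability for bounded amplitude}
Let
\[
\mathbf Pg=\mu\sum_{i=1}^5e_i\int ge_i\,dv,\qquad(e_1,\dots,e_5)=\big(1,v,(|v|^2-3)/\sqrt6\big),
\]
and let $S(t)$ be the semigroup of $\p_tg+v\cdot\nabla_xg=\mathbf Pg-g$. By \cite[Theorem 1.1]{AAC}, there is $k_1>0$ such that
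\begin{equation}\label{lin}
\|S(t)g\|_{L^2(\mu^{-1}dxdv)}\lesssim e^{-k_1t}\|g\|_{L^2(\mu^{-1}dxdv)}\qquad\text{if }\iint(1,v,|v|^2)g=0 .
\end{equation}

\begin{lemma}\label{small}
Let $F$ be a global regular solution with \eqref{normal} and $\sup_t\|F(t)\|\le K_0$. If $\E(F_0)$ is small in terms of $a,b,q$, then $\|f(t)\|\lesssim e^{-kt}$ for some $k=k(a,b,q)>0$.
\end{lemma}
\begin{proof}
By Lemma \ref{lower}, applied on unit time intervals, $(\rho,U,T)$ stays in a fixed compact subset of $(0,\infty)\times\R^3\times(0,\infty)$ for $t\ge1$. Move the time origin to any time $\ge1$, and put $\mathbf w=\int(1,v,|v|^2)f\,dv$. Then $\nu\approx1$, $|\M-\mu|\lesssim e^{-c|v|^2}|\mathbf w|$ and $|\mathbf w|^2\lesssim H$. Subtract $\mu$ from \eqref{mild}. With H\"older's inequality and \eqref{avg1}, we get
\begin{equation}\label{two}
\begin{split}
\|f(t)\|&\lesssim e^{-ct}\|f(0)\|+\int_0^te^{-c\tau}\|\mathbf w(t-\tau)\|_{L^\infty}d\tau,\\
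\|\mathbf w(t)\|_{L^\infty}&\lesssim e^{-ct}\|f(0)\|+\int_0^te^{-c\tau}(1+\tau^{-3/4})\|\mathbf w(t-\tau)\|_{L^4}d\tau .
\end{split}
\end{equation}
Since $\|\mathbf w\|_{L^4}^2\le\|\mathbf w\|_{L^\infty}\|\mathbf w\|_{L^2}$, it follows that $\|f(t)\|\lesssim e^{-ct}+\E(F_0)^{1/4}$. Given a small $\epsilon>0$, we may therefore move the origin by a further bounded time and assume $\sup_t\|f(t)\|\le\epsilon$.

Write the right side of \eqref{BGK} as $\mathbf Pf-f+\Gamma$. Taylor's formula gives $\|\Gamma\|\lesssim\|f\|^2$, and $\mathbf P\Gamma=0$. Following \cite{BG,BKLY}, split $f=f_1+f_2$, where
\[
(\p_t+v\cdot\nabla_x+1)f_1=\Gamma,\quad f_1(0)=f(0),\qquad f_2(t)=\int_0^tS(t-s)\mathbf Pf_1(s)\,ds .
\]
The total mass, momentum and energy of $f_1$ vanish, so \eqref{lin} applies.

Fix $0<k<\min\{1,c,k_1\}$. Let $Y$, $Y_\infty$, $Y_2$ be the suprema over a bounded time interval of $e^{kt}$ times $\|f\|$, $\|\mathbf w\|_{L^\infty}$, $\|\mathbf w\|_{L^2}$. The splitting and \eqref{two} give
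\[
Y_2\lesssim\|f(0)\|+\epsilon Y,\qquad Y_\infty\lesssim\|f(0)\|+(Y_\infty Y_2)^{1/2},\qquad Y\lesssim\|f(0)\|+Y_\infty .
\]
For small $\epsilon$ we conclude that $Y\lesssim\|f(0)\|$.
\end{proof}

\subsection{Proof of main theorem}
\begin{proof}[Proof of Theorem \ref{main}]
First let $F_0$ be regular, and put $K=\max\{K_0,\|F_0\|/\theta\}\lesssim M_0$. If $\eps_0$ is small, then $\E(F(t))\le\eps\Phi(K')$ for all $t$ and all $K'\in[K_0,K]$.

Suppose that $\|F\|\le K$ on $[0,t]$. Proposition \ref{half}, applied on $[(t-t_1)_+,t]$, gives $\|F(t)\|\le K/2$. By Lemma \ref{local}, the solution is therefore global and bounded by $K$. Repeating the proposition on intervals of length $t_1$, we get
\[
\|F(t)\|\le\max\{K_0,2^{-l}K\}\qquad\text{for }t\ge lt_1 .
\]
Let $l$ be the first index with $2^{-l}K\le K_0$, so that $2^l\lesssim M_0$. Lemma \ref{small} applies from time $lt_1$ on, after decreasing $\eps_0$. Decreasing $k$ to at most $(\log2)/t_1$, we obtain \eqref{decay}.

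For general data, take a Borel representative that obeys the bounds everywhere, and set $F_0^n=(1-\frac1n)F_0+\frac1n\mu$. These data are regular, and they satisfy the hypotheses by convexity. The solutions $F^n$ and the right sides of their equations are uniformly bounded in $\|\cdot\|$. Along a subsequence, $F^n(t)\rightharpoonup F(t)$ weakly-$*$ for every $t$. By velocity averaging \cite{GLPS} and $q>5$, we may also assume that the moments against $1,v,|v|^2$ converge almost everywhere.

Where $\rho>0$, it follows that $\nu^n\to\nu$ and $\M(F^n)\to\M(F)$. Where $\rho=0$, the right side of the equation tends to zero in $L^1_v$. So $F$ solves \eqref{BGK} in distributions with a bounded right side, hence in the mild sense, and it satisfies \eqref{decay}. Uniqueness under \eqref{LB} is part of Lemma \ref{local}.
\end{proof}

\section{Optimality of the threshold}\label{sec:sharp}
Both examples have the form $F_0=\mu_g+g$. Here $g\ge0$ is smooth, $\iint\av v^2g$ is small, and $\mu_g$ is the global Maxwellian for which \eqref{normal} holds. As $\iint\av v^2g\to0$ we have $\|\mu_g-\mu\|\to0$. So $F_0$ is regular and satisfies \eqref{LB}. Since $F_0$ and $\mu$ have the same moments and $\int\mu\log(\mu_g/\mu)\le0$,
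\begin{equation}\label{bump}
\E(F_0)\le\iint F_0\log\frac{F_0}{\mu_g}\lesssim\iint\big(\av v^2+\log(2+\|g\|_{L^\infty})\big)g .
\end{equation}

\subsection{A cold lump that persists}
\begin{proof}[Proof of Theorem \ref{sharp} in case {\rm(1)}]
Let $\chi\ge0$ be smooth, supported in the unit ball of $\R^6$, with integral one. For a large constant $A$, take
\[
g=mr^{-6}\chi(x/r,v/r),\qquad m=Ar,\qquad M_0=2\|\chi\|Ar^{-5},
\]
where the last relation defines $r$. For large $M_0$ we have $r\le A^{-2}$ and $\|f_0\|\le M_0$. By \eqref{bump}, $\E(F_0)\lesssim m\log(1/m)\lesssim_AM_0^{-1/5}\log M_0$.

Since $\nu=1$, Lemma \ref{PPlem} and Gr\"onwall's lemma show that the solution is global, with every polynomial weight. We work on $[0,\Lambda]$. Implicit constants may now depend on $\Lambda$, but not on $A$ or $r$. From $F\ge e^{-t}\mu_g$ we get $P\gtrsim1$.

\medskip\noindent\emph{Step 1: the energy of fast particles.}
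Put
\[
\omega(R)=mr^3R^{-4}+(m/R)^{1/2}+(1+R)^{-1},\qquad W(v)=(r+|v|)^{-5}\omega(r+|v|).
\]
Let $Z(t)$ be the least number $Z\ge1$ such that, on $[0,t]\times\TT^3$,
\[
F\le ZW,\qquad\int_{|v|\ge R}|v|^2F\,dv\le Z\omega(r+R)\quad\text{for all }R\ge0 .
\]
It is finite, and we claim that $Z(\Lambda)\lesssim1$.

Let $V_1=r+|U|+\sigma$. Use the first part of \eqref{PP1} if $\sigma\le(r+|U|)/6$, and the second part otherwise. This gives $D\lesssim ZV_1^{-5}\omega(V_1)$. Since $r+|v|\le V_1(1+|\xi|)$, we deduce that $\M\lesssim ZW$.

By \eqref{mild},
\[
F(t,x,v)\le F_0(x-tv,v)+\int_0^t\M(t-\tau,x-\tau v,v)\,d\tau .
\]
The first term satisfies both defining bounds with a constant. The bound $\M\lesssim ZW$ controls the integral pointwise. It also controls its energy outside $m\le|v|\le1$, because
\[
\int_{|v|\ge R,\ |v|\notin[m,1]}|v|^2W\,dv\lesssim\omega(r+R).
\]

The remaining velocities matter only when $R\le1$, and then $\omega(r+R)\gtrsim1$. Consider a dyadic shell $|v|\approx R'\in[m,1]$. On it, $\M\lesssim ZR'^{-5}$ and $\M\le D\lesssim\rho^{5/2}$. Points with $\rho\le4/R'$ contribute $O(R'^{5/2})$ to $\int|v|^2\M(t-\tau,x-\tau v,v)\,dv$. At the other points,
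\[
\M\lesssim(ZR'^{-5})^{3/5}\rho\lesssim\frac{ZR'^{-3}H}{\log(4/R')} .
\]
By \eqref{avg1}, their contribution is
\[
\lesssim Z\min\Big\{1,\frac{m\log(1/m)}{\tau^3R'\log(4/R')}\Big\}\lesssim Z\min\big\{1,\tau^{-3}(m/R')^{1/2}\big\}\le Z\tau^{-1/2}(m/R')^{1/12}.
\]
Both contributions are summable over the shells. Thus $Z(t)\lesssim1+\int_0^t\tau^{-1/2}Z(t-\tau)\,d\tau$, and the claim follows from Gr\"onwall's lemma.

\medskip\noindent\emph{Step 2: concentration.}
Let $R=Br$ with $B\ge1$, and take $r$ so small that $(1+2\Lambda)R<1/2$. The function $Q=|x-tv|^2+|v|^2$ is constant along characteristics, and $\int Q(\M-F)\,dv=0$. Particles with $|v|\le R$ cannot leave the ball $|x|\le(1+t)R$, and they cannot enter the ball $|x|\le(1+2\Lambda-t)R$. Hence, by Step 1,
\begin{align*}
\frac d{dt}\iint_{|x|\le(1+t)R,\ |v|\le R}F&\ge-\iint_{|x|\le(1+\Lambda)R,\ |v|>R}\M\ge-CR\,\omega(R),\\
\frac d{dt}\iint_{|x|\le(1+2\Lambda-t)R,\ |v|\le R}QF&\le\iint_{|x|\le(1+2\Lambda)R,\ |v|>R}QF\le CR^3\omega(R).
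\end{align*}
At $t=0$ the first integral is at least $m$, and the second is at most $mr^2+CR^3\omega(R)$. Moreover
\[
R^3\omega(R)\le mr^2\big(B^{-1}+B^{5/2}A^{-1/2}+B^3A^{-1}\big).
\]
Choose $B$, and then $A$, large in terms of $\Lambda$. At $t=\Lambda$ the two domains coincide, and on this domain $\iint F\ge m/2$ and $\iint QF\le2mr^2$. So mass at least $m/4$ lies in $\{Q\le8r^2\}$, whose volume is an absolute constant times $r^6$. Therefore $\|f(\Lambda)\|\ge cM_0$ for large $M_0$, with $c$ independent of $\Lambda$.
\end{proof}

\subsection{A lump that is amplified}
\begin{proof}[Proof of Theorem \ref{sharp} in case {\rm(2)}]
Here $\kappa=3a-1>0$. Let $\bar G$ and $t_0$ be given by Lemma \ref{euler}. Let $0\le\chi\le1$ be a smooth, compactly supported function on $\R^3$ that equals one near the origin. For an integer $n\ge1$, put
\[
\ell=nM_0^{-a},\qquad g(x,v)=M_0\,\chi\Big(\frac x{n\ell}\Big)\bar G\Big(0,\frac x\ell,v\Big).
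\]
For large $M_0$ we have $\|f_0\|\le M_0$, and \eqref{bump} gives $\E(F_0)\le C_{n,\Lambda}M_0^{1-3a}\log M_0$. It is enough to show that some $n$ works for all large $M_0$.

Otherwise, for every $n$ there is an arbitrarily large $M_0$ for which a solution exists on $[0,1]$ with $\|f\|\le\Lambda M_0$. Then the functions $G=G_n=M_0^{-1}F(\ell t,\ell x,v)$ satisfy, on $[0,t_0]\times\R^3\times\R^3$,
\[
\p_tG+v\cdot\nabla_xG=n\,\nu(G)(\M(G)-G),\qquad\|G\|\le\Lambda+1,
\]
and $G_n(0)\to\bar G(0)$ pointwise. We show that $G_n(t_0)\to\bar G(t_0)$ locally in measure, which contradicts $\|\bar G(t_0)\|>\Lambda+1$. We use the relative entropy method \cite{Da}; see \cite{Al} for its use with the BGK model. Constants may depend on $\Lambda$ and $\bar G$.

Let $\mathfrak h(G)=G\log(G/\bar G)-G+\bar G$, $\phi(x)=e^{-\av x}$ and $\Psi=(\p_t+v\cdot\nabla_x)\log\bar G$. Then $\Psi$ is a cubic polynomial in $v$ with bounded coefficients, and $\mathfrak h(G)+\mathfrak h(\M)\lesssim\av v^{2-q}$, where now $\M=\M(G)$. We have
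\begin{equation}\label{rel}
\frac d{dt}\iint\phi\,\mathfrak h(G)+n\int\phi\,\mathfrak d=\iint\big(v\cdot\nabla\phi\,\mathfrak h(G)-\phi(G-\bar G)\Psi\big),
\end{equation}
where $\mathfrak d=\nu\int(G-\M)\log(G/\M)\,dv$.

The right side is bounded because $q>6$, so $\int_0^{t_0}\!\int\phi\,\mathfrak d\lesssim1/n$. From $D\lesssim1$ we get $\nu\gtrsim\rho^{a+2b/3}$. Since $\|G-\M\|_{L^1_v}\le2\rho\lesssim1$, Pinsker's inequality gives $\|G-\M\|_{L^1_v}^{2+a+2b/3}\lesssim\mathfrak d$. Thus $G-\M\to0$ in $L^1(\phi\,dtdxdv)$. The integrand on the right of \eqref{rel} is $O(\phi\av v^{3-q})$, and it is uniformly continuous in $G$ for bounded $v$. We may therefore replace $G$ by $\M$ there, with an error that tends to zero in $L^1(0,t_0)$.

Finally,
\[
\int|v|\,\mathfrak h(\M)\,dv+\Big|\int(\M-\bar G)\Psi\,dv\Big|\lesssim\int\mathfrak h(\M)\,dv\le\int\mathfrak h(G)\,dv .
\]
To check the first inequality, suppose that the fields of $\M$ are close to those of $\bar G$. Then $\int\mathfrak h(\M)$ is comparable to the square of their difference. The left side is also of second order, because $\int(1,v,|v|^2)\Psi\bar G\,dv=0$ by \eqref{Euler}. If the fields are not close, the left side is bounded and $\int\mathfrak h(\M)\gtrsim1$.

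Since $|\nabla\phi|\le\phi$, Gr\"onwall's lemma now gives $\iint\phi\,\mathfrak h(G_n(t_0))\to0$, as required.
\end{proof}

\appendix
\section{An Euler flow that amplifies the weighted norm}\label{app}
The idea is to accelerate a thin cold layer by the pressure of the surrounding gas.

\begin{lemma}\label{euler}
Let $q>5$ and $\Lambda\ge1$. There are $t_0>0$ and a local Maxwellian $\bar G$ on $[0,t_0]\times\R^3\times\R^3$ such that
\begin{equation}\label{Euler}
\int(1,v,|v|^2)(\p_t+v\cdot\nabla_x)\bar G\,dv=0,\qquad\|\bar G(0)\|=\tfrac12,\qquad\|\bar G(t_0)\|>\Lambda+1 .
\end{equation}
Its fields are smooth and bounded together with their derivatives, and its density and temperature are bounded away from zero.
\end{lemma}
\begin{proof}
The first condition is the Euler system of a monatomic gas. We use a flow that depends only on $y=x_1$. Let $\psi$ be smooth and supported in $(-\frac14,\frac14)$, with $0\le\psi\le\psi(0)=\Theta$ and $\int\psi=1$. On $[-1,1]$ set
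\[
\rho_0=1+\psi,\qquad U_0=0,\qquad P_0(y)=1+\int_y^1\rho_0 .
\]
For $|y|\ge\frac14$ these data do not depend on $\psi$. Extend them smoothly and independently of $\psi$, with $\rho_0,P_0>0$, $U_0=0$, and $\rho_0=P_0=1$ for $|y|\ge2$. Since $P_0'=-\rho_0$ on $[-1,1]$, the functions
\begin{equation}\label{explicit}
\rho=\rho_0(y-t^2/2),\qquad U=(t,0,0),\qquad P=P_0(y-t^2/2)
\end{equation}
solve the Euler system where $|y-t^2/2|<1$.

Fix one profile $\psi$. By local existence and finite speed of propagation for symmetric hyperbolic systems \cite{Ma}, its data have a smooth solution up to a time $t_0\le\frac12$ that equals \eqref{explicit} for $|y|\le\frac12$. For any other $\psi$, replace this solution on $|y|\le\frac12$ by the corresponding \eqref{explicit}. The two agree for $\frac38\le|y|\le\frac12$. We obtain a smooth solution up to the same time $t_0$, with $\Theta$ as large as we wish.

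Let $G$ be its Maxwellian. Uniformly in $\Theta$,
\[
G(0)\lesssim\Theta^{5/2},\qquad|v|^qG(0)\lesssim P_0T_0^{(q-5)/2}\lesssim1,\qquad\sup_{x,v}|v|^qG(t_0)\gtrsim\Theta^{5/2}.
\]
The last bound is attained at $y=t_0^2/2$ and $v=(t_0,0,0)$. With $s^q=\Theta^{-5/2}$, the Maxwellian $s^qG(t,sx,sv)$ again solves the Euler system. Its norm is $\lesssim1$ at time $0$ and $\gtrsim\Theta^{5/2}$ at time $t_0$. Take $\Theta$ large and multiply by a constant.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AAC} F. Achleitner, A. Arnold and E. A. Carlen, \emph{On multi-dimensional hypocoercive BGK models}, Kinet. Relat. Models \textbf{11} (2018), 953--1009.
\bibitem{Al} N. J. Alves, \emph{From nonisothermal BGK to Euler Maxwellians via relative entropy}, arXiv:2603.25487.
\bibitem{BKLY} G.-C. Bae, G. Ko, D. Lee and S.-B. Yun, \emph{Large amplitude problem of BGK model: Relaxation to quadratic nonlinearity}, arXiv:2301.09857.
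\bibitem{BGK} P. L. Bhatnagar, E. P. Gross and M. Krook, \emph{A model for collision processes in gases. I}, Phys. Rev. \textbf{94} (1954), 511--525.
\bibitem{BG} M. Briant and Y. Guo, \emph{Asymptotic stability of the Boltzmann equation with Maxwell boundary conditions}, J. Differential Equations \textbf{261} (2016), 7000--7079.
\bibitem{CKP} H. Chen, C. Klingenberg and M. Pirner, \emph{BGK model for rarefied gas in a bounded domain}, Math. Z. \textbf{312} (2026), Paper No. 61.
\bibitem{CS} Y.-P. Choi and S. Song, \emph{Global large-data solutions for the BGK equation with physical collision frequency in a slab}, arXiv:2610.08658.
\bibitem{Co} A. C\'ordoba, \emph{The Kakeya maximal function and the spherical summation multipliers}, Amer. J. Math. \textbf{99} (1977), 1--22.
\bibitem{Da} C. M. Dafermos, \emph{The second law of thermodynamics and stability}, Arch. Rational Mech. Anal. \textbf{70} (1979), 167--179.
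\bibitem{DHWY} R. Duan, F. Huang, Y. Wang and T. Yang, \emph{Global well-posedness of the Boltzmann equation with large amplitude initial data}, Arch. Ration. Mech. Anal. \textbf{225} (2017), 375--424.
\bibitem{DWY} R. Duan, Y. Wang and T. Yang, \emph{Global existence for the ellipsoidal BGK model with initial large oscillations}, Sci. Sin. Math. \textbf{47} (2017), 1143--1154.
\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame and R. Sentis, \emph{Regularity of the moments of the solution of a transport equation}, J. Funct. Anal. \textbf{76} (1988), 110--125.
\bibitem{Guo} Y. Guo, \emph{Bounded solutions for the Boltzmann equation}, Quart. Appl. Math. \textbf{68} (2010), 143--148.
\bibitem{Lee} D. Lee, \emph{Constructive trend to equilibrium for low-regularity Boltzmann and BGK equations}, arXiv:2611.23902.
\bibitem{Ma} A. Majda, \emph{Compressible fluid flow and systems of conservation laws in several space variables}, Springer, New York, 1984.
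\bibitem{PY} S. Park and S.-B. Yun, \emph{The Boltzmann-BGK model with nontrivial collision frequency near vacuum}, arXiv:2609.24600.
\bibitem{Pe} B. Perthame, \emph{Global existence to the BGK model of Boltzmann equation}, J. Differential Equations \textbf{82} (1989), 191--205.
\bibitem{PP} B. Perthame and M. Pulvirenti, \emph{Weighted $L^\infty$ bounds and uniqueness for the Boltzmann BGK model}, Arch. Rational Mech. Anal. \textbf{125} (1993), 289--295.
\bibitem{Yun} S.-B. Yun, \emph{Cauchy problem for the Boltzmann-BGK model near a global Maxwellian}, J. Math. Phys. \textbf{51} (2010), 123514.
\end{thebibliography}
\end{document}
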